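\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{introtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\code}{code}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\setN}{\mathbb{N}}
\newcommand{\setZ}{\mathbb{Z}}
\newcommand{\setQ}{\mathbb{Q}}
\newcommand{\xvec}{\mathbf{x}}
\newcommand{\Sch}{\mathfrak{S}}
\newcommand{\Gro}{\mathfrak{G}}
\newcommand{\Las}{\mathfrak{L}}
\newcommand{\cE}{\mathcal{E}}

\title[Stretched Schubert Constants by Partial Fractions]
{Polynomiality of Stretched Schubert Structure Constants by Partial Fractions}
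\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of P.~Alexandersson's theorem that Schubert structure
constants are eventually polynomial along affine families of Lehmer codes.
The proof is an induction on the number of variables, in which each step
removes the largest letter of a permutation and takes one partial-fraction
expansion.  It uses no partition functions, polyhedra, or Schubert duality.
We also prove Alexandersson's conjecture on stable Grothendieck--Lascoux
expansions, which contains his theorem on stable key expansions.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

The \emph{Schubert structure constants} are the integers \(c_{u,v}^w\) that
appear when a product of two Schubert polynomials is written in the Schubert
basis,
\[
\Sch_u\Sch_v=\sum_w c_{u,v}^w\Sch_w.
\]
Here \(u,v,w\) are permutations of the positive integers that move finitely
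many letters.  The \emph{Lehmer code} of \(w\) has entries
\[
\code(w)_i\coloneqq\#\{j>i:w(j)<w(i)\}.
\]
With \(\setN\coloneqq\{0,1,2,\dotsc\}\), every \(\gamma\in\setN^h\), padded
with zeroes, is the code of exactly one permutation \(w\), and we then write
\(\Sch_\gamma\) for \(\Sch_w\).  The \emph{stretched permutation} \(N\ast u\)
is the one with code \(N\code(u)\).

An \emph{affine family in \(\setN^h\)} is a function \(\gamma(N)=Na+b\), with
\(a,b\in\setZ^h\), whose values lie in \(\setN^h\) for \(N\gg0\).  We call a
function \emph{eventually polynomial} if it coincides with a polynomial at
all large integers \(N\).  Our purpose is to give a simple proof of the
following result of P.~Alexandersson~\cite[Thm.~7.2]{Ale26}.

\begin{introtheorem}[{see Theorem~\ref{thm:main}}]
If the codes of \(u(N)\), \(v(N)\) and \(w(N)\) are affine families in
\(\setN^h\), then
\[
N\longmapsto c_{u(N),v(N)}^{w(N)}
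\]
is eventually polynomial.  In particular, so is
\(N\mapsto c_{N\ast u,N\ast v}^{N\ast w}\) for any permutations \(u,v,w\).
\end{introtheorem}

The problem goes back to A.~N.~Kirillov~\cite{Kir04}.  I.~Pak and Z.~Slonim
obtained eventual quasipolynomiality of the stretched constants from pipe
dreams and Ehrhart theory, and conjectured period one~\cite{PS26}.  For
Littlewood--Richardson coefficients, polynomiality holds for all \(N\geq1\)
by work of H.~Derksen and J.~Weyman~\cite{DW02} and E.~Rassart~\cite{Ras04}.
In general it is only eventual, as examples of I.~Pak and C.~Robichaux
show~\cite{PR26}.

The proof in~\cite{Ale26} writes a Schubert polynomial as a product of divided
differences applied to a monomial, and we keep this starting point.  It then
reduces monomial coefficients to Kostant partition functions, and shows that
these are eventually polynomial along rays by means of a feasibility criterion
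for network flows.  Finally, it passes from monomial coefficients to structure
constants through M.~Watanabe's duality for Laurent Schubert
polynomials~\cite{Wat16}.

We replace these steps by one induction on \(h\).  Deleting the largest letter
of a permutation shortens its code by one entry.  This gives a recursion for
the polynomial \(\Sch_\gamma\), and a second recursion for the coefficient of
\(\Sch_\gamma\) in an arbitrary polynomial.  Both use only multiplication,
divided differences, and extraction of a coefficient in one variable.  We
exhibit rings of sequences \(\cE_h\) that are closed under these operations,
where \(\cE_0\) is the ring of eventually polynomial functions.  The only
results we quote for this proof are the defining recursion and the basis
property of Schubert polynomials.

The first recursion also applies to Grothendieck polynomials \(\Gro_\gamma\).
We use it to settle~\cite[Conj.~6.5]{Ale26}, which concerns their expansions
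in Lascoux polynomials \(\Las_\alpha\).

\begin{introtheorem}[{see Theorem~\ref{thm:stable}}]
For every affine family \(\gamma(N)\) in \(\setN^h\), there are
\(c_1,\dotsc,c_s\in\setN[\beta]\) and affine families
\(\alpha^{(1)}(N),\dotsc,\alpha^{(s)}(N)\) in \(\setN^h\) with
\[
\Gro_{\gamma(N)}=\sum_{j=1}^s c_j\Las_{\alpha^{(j)}(N)}
\qquad(N\gg0).
\]
\end{introtheorem}

Setting \(\beta=0\) gives the stable key expansion
of~\cite[Thm.~6.1]{Ale26}.

Section~\ref{sec:partialFractions} introduces the rings \(\cE_h\), and
Section~\ref{sec:largestLetter} derives the two recursions.  They are combined
in Section~\ref{sec:structureConstants} to prove the main theorem.
Section~\ref{sec:stable} is about stable expansions and is not needed for
that proof.

\section{A partial-fraction lemma}
\label{sec:partialFractions}

Put \(\xvec^a\coloneqq x_1^{a_1}\dotsm x_h^{a_h}\) for \(a\in\setZ^h\).  The
transposition \(s_i\) acts by exchanging \(x_i\) and \(x_{i+1}\), and the
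\emph{divided difference} is
\(\partial_if\coloneqq(f-s_if)/(x_i-x_{i+1})\).  Let
\[
R_h\coloneqq\setQ\bigl[x_1^{\pm1},\dotsc,x_h^{\pm1}\bigr]
\bigl[(x_i-x_j)^{-1}:1\leq i<j\leq h\bigr],
\qquad R_0\coloneqq\setQ.
\]
Throughout, we identify two sequences \((F_N)\) if they agree for \(N\gg0\).
Let \(\cE_h\) be the set of finite sums of sequences of the form
\[
N\longmapsto N^k\,\xvec^{Na}\,r,
\qquad k\in\setN,\quad a\in\setZ^h,\quad r\in R_h.
\]
This is a ring containing \(R_h\) and \(\cE_{h-1}\).  It is closed under
permutations of \(x_1,\dotsc,x_h\), and hence under
\(\partial_1,\dotsc,\partial_{h-1}\).  The elements of \(\cE_0\) are
eventually polynomial functions.

For \(f\in R_h\), let \([x_h^m]f\in R_{h-1}\) be the coefficient of \(x_h^m\)
in the Laurent expansion of \(f\) at \(x_h=0\).  If \(f\) is a polynomial,
this is its ordinary coefficient, a polynomial in \(x_1,\dotsc,x_{h-1}\).

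\begin{lemma}[Eliminating a variable]
\label{lem:eliminate}
Let \(h\geq1\), let \((F_N)\in\cE_h\), and let \(m(N)\) be an affine function
with integer coefficients.  Then \(\bigl([x_h^{m(N)}]F_N\bigr)\in\cE_{h-1}\).
\end{lemma}

\begin{proof}
Write \(z=x_h\).  As a function of \(z\), an element of \(R_h\) has its poles
among \(0,x_1,\dotsc,x_{h-1}\), and any two of these differ by a unit of
\(R_{h-1}\).  Partial fractions therefore show that \(R_h\) is spanned over
\(R_{h-1}\) by
\[
z^k\quad(k\in\setZ)
\qquad\text{and}\qquad
(x_i-z)^{-k-1}\quad(i<h,\ k\in\setN).
\]
Factors from \(\cE_{h-1}\) commute with coefficient extraction, and a factor
\(z^{Na_h}\) only replaces \(m(N)\) by \(m(N)-Na_h\).  So we may assume that
\(F_N\) is a fixed one of these spanning elements.  The coefficient
\([z^{m(N)}]z^k\) is eventually constant.  For the other elements,
\[
[z^m]\,(x_i-z)^{-k-1}=
\begin{cases}
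\binom{m+k}{k}\,x_i^{-m-k-1},& m\geq0,\\
0,& m<0.
\end{cases}
\]
With \(m=m(N)\), the same case applies for all large \(N\), and the binomial
coefficient is a polynomial in \(N\).  In either case we get an element of
\(\cE_{h-1}\).
\end{proof}

\begin{remark}
The period is one because every denominator is linear in \(z\), with a root
that is again a variable or zero.  A denominator such as \(x_1^2-z^2\) would
give period two.  Eliminating variables one at a time is a familiar technique:
see W.~Baldoni and M.~Vergne~\cite{BV08} for iterated residues and Kostant
partition functions, and G.~Xin~\cite{Xin04} for partial fractions.
\end{remark}

\section{Removing the largest letter}
\label{sec:largestLetter}

We recall the standard facts about Schubert polynomials
from~\cite[Ch.~IV]{Mac91}.  The longest element of \(S_n\) has Schubert
polynomial \(x_1^{n-1}x_2^{n-2}\dotsm x_{n-1}\), and
\begin{equation}
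\label{eq:definition}
\partial_i\Sch_w=
\begin{cases}
\Sch_{ws_i},& w(i)>w(i+1),\\
0,& w(i)<w(i+1).
\end{cases}
\end{equation}
The \(\Sch_w\) form a homogeneous basis of \(\setZ[x_1,x_2,\dotsc]\) with
\(\Sch_{\mathrm{id}}=1\), and those with code in \(\setN^h\) form a basis of
\(\setZ[x_1,\dotsc,x_h]\).

Let \([\Sch_w]f\) be the coefficient of \(\Sch_w\) in a polynomial \(f\).
Then \([\Sch_{\mathrm{id}}]f\) is the constant term of \(f\), and
\eqref{eq:definition} gives
\begin{equation}
\label{eq:descent}
[\Sch_w]f=[\Sch_{ws_i}]\,\partial_if
\qquad\text{if }w(i)>w(i+1).
\end{equation}
Thus, for \(w\in S_n\), we obtain \([\Sch_w]f\) by applying operators from
\(\partial_1,\dotsc,\partial_{n-1}\) and taking the constant term.  These
operators commute with multiplication by symmetric polynomials in
\(x_1,\dotsc,x_n\).  Hence \([\Sch_w]\) vanishes on the ideal \(I_n\)
generated by the symmetric polynomials in \(x_1,\dotsc,x_n\) without constant
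term.

\begin{lemma}[Two recursions]
\label{lem:recursions}
Let \(h\geq1\) and \(\gamma\in\setN^h\).  Let \(n\) be the maximum of
\(\gamma_i+i\) over \(1\leq i\leq h\), let \(p\) be the first index attaining
it, and let \(\gamma'\in\setN^{h-1}\) be \(\gamma\) with its \(p\)-th entry
deleted.  Put \(Q\coloneqq\prod_{i<h}(x_h-x_i)\).  Then, for all
\(f\in\setQ[x_1,\dotsc,x_h]\),
\begin{align}
\Sch_\gamma
&=\partial_{p-1}\dotsm\partial_1
\bigl(x_1^{n-1}\,\Sch_{\gamma'}(x_2,\dotsc,x_h)\bigr),
\label{eq:build}\\
[\Sch_\gamma]f
&=[\Sch_{\gamma'}]\,[x_h^{n-1}]
\bigl(Q\,\partial_{h-1}\dotsm\partial_pf\bigr).
\label{eq:extract}
\end{align}
Empty products of operators are the identity.
\end{lemma}

\begin{proof}
We have \(n\geq h\) and \(\gamma_i\leq n-i\), so \(\gamma\) is the code of
some \(w\in S_n\).  The equality \(\code(w)_i=n-i\) says that \(w(i)\) exceeds
all of \(w(i+1),\dotsc,w(n)\).  This first happens at the position of \(n\),
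so \(w(p)=n\).  Deleting the letter \(n\) does not affect the other entries of
the code, and so leaves the permutation \(w'\in S_{n-1}\) with code
\(\gamma'\).

For \eqref{eq:build}, put \(n\) in front of \(w'\).  We have
\[
\Sch_{(n,w')}=x_1^{n-1}\,\Sch_{w'}(x_2,x_3,\dotsc),
\]
since this holds for the longest element of \(S_{n-1}\), and applying
\(\partial_2,\dotsc,\partial_{n-1}\) gives all other cases.  Now move \(n\) to
the right until it reaches position \(p\).  Each step is at a descent, so
\eqref{eq:definition} yields \eqref{eq:build}.

For \eqref{eq:extract}, move \(n\) from position \(p\) to the end.  By
\eqref{eq:descent},
\[
[\Sch_w]f=[\Sch_{w'}]\,\partial_{n-1}\dotsm\partial_h\,g,
\qquad
g\coloneqq\partial_{h-1}\dotsm\partial_pf\in\setQ[x_1,\dotsc,x_h].
\]
Since \([\Sch_{w'}]\) vanishes on \(I_n\), it is enough to show that
\begin{equation}
\label{eq:congruence}
\partial_{n-1}\dotsm\partial_h\,g\equiv[x_h^{n-1}](Qg)\pmod{I_n}.
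\end{equation}
Both sides are linear over \(\setQ[x_1,\dotsc,x_{h-1}]\), so we need only
treat the powers of \(x_h\).  We do so simultaneously, by taking the formal
series \(g=(1-tx_h)^{-1}\).  Since
\(\partial_i(1-tx_i)^{-1}=t(1-tx_i)^{-1}(1-tx_{i+1})^{-1}\), the left side is
\[
t^{n-h}\prod_{i=h}^{n}(1-tx_i)^{-1}.
\]
Since \(Q\) has degree \(h-1\leq n-1\) in \(x_h\), the right side is
\[
t^{n-1}\,Q\big|_{x_h=1/t}=t^{n-h}\prod_{i=1}^{h-1}(1-tx_i).
\]
The two series are congruent because
\(\prod_{i=1}^n(1-tx_i)\equiv1\pmod{I_n}\).
\end{proof}

\begin{remark}
Recursions like \eqref{eq:build} are classical, see~\cite{Mac91,Win96}, and
iterating it gives the dominant sorting of~\cite[Lem.~5.1]{Ale26}.  The
congruence \eqref{eq:congruence} is an algebraic form of the push-forward
formula for a projective bundle.  L.~Darondeau and P.~Pragacz iterate that
formula to express Gysin maps of flag bundles as monomial
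coefficients~\cite{DP15,DP16}.  Its role here is to turn a chain of divided
differences, whose length may grow with \(N\), into a single coefficient
extraction.
\end{remark}

\section{Affine codes and structure constants}
\label{sec:structureConstants}

We now apply Lemma~\ref{lem:recursions} along an affine family.

\begin{proposition}[Induction on the number of variables]
\label{prop:induction}
Let \(\gamma(N)\) be an affine family in \(\setN^h\).
\begin{enumerate}
\item[(a)] The sequence \((\Sch_{\gamma(N)})\) belongs to \(\cE_h\).
\item[(b)] If \((F_N)\in\cE_h\) is a sequence of polynomials, then
\(N\mapsto[\Sch_{\gamma(N)}]F_N\) is eventually polynomial.
\end{enumerate}
\end{proposition}

\begin{proof}
For \(h=0\) we have \(\Sch_{\gamma(N)}=1\), and both statements are
immediate.  Let \(h\geq1\).  The affine functions \(\gamma_i(N)+i\) compare in
the same way for all large \(N\).  In Lemma~\ref{lem:recursions}, the index
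\(p\) is therefore eventually constant, \(n=\gamma_p(N)+p\) is affine, and
\(\gamma'(N)\) is an affine family in \(\setN^{h-1}\).

By induction, \((\Sch_{\gamma'(N)}(x_2,\dotsc,x_h))\) belongs to \(\cE_h\).
Multiplication by \(x_1^{n-1}\) and the operators
\(\partial_1,\dotsc,\partial_{p-1}\) preserve \(\cE_h\), so \eqref{eq:build}
gives~(a).  By Lemma~\ref{lem:eliminate}, the polynomials
\[
F'_N\coloneqq[x_h^{n-1}]\bigl(Q\,\partial_{h-1}\dotsm\partial_pF_N\bigr)
\]
form a sequence in \(\cE_{h-1}\).  By \eqref{eq:extract}, we have
\([\Sch_{\gamma(N)}]F_N=[\Sch_{\gamma'(N)}]F'_N\), and (b) follows by
induction.
\end{proof}

\begin{theorem}[Polynomiality of structure constants]
\label{thm:main}
If the codes of \(u(N)\), \(v(N)\) and \(w(N)\) are affine families in
\(\setN^h\), then \(N\mapsto c_{u(N),v(N)}^{w(N)}\) is eventually polynomial.
In particular, so is \(N\mapsto c_{N\ast u,N\ast v}^{N\ast w}\) for any
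permutations \(u,v,w\).
\end{theorem}

\begin{proof}
The products \(F_N=\Sch_{u(N)}\Sch_{v(N)}\) form a sequence in the ring
\(\cE_h\) by Proposition~\ref{prop:induction}(a), so part~(b) applies.  For
the last statement, choose \(h\) so that the codes of \(u,v,w\) vanish after
position \(h\).
\end{proof}

\begin{example}[A constant of Pak and Slonim]
Take \(u=\mathtt{3142}\), \(v=\mathtt{1432}\) and \(w=\mathtt{4321}\), with
codes \((2,0,1)\), \((0,2,1)\) and \((3,2,1)\).  For \(N\geq2\), the recursion
\eqref{eq:build} gives
\[
\Sch_{N\ast u}=x_1^{2N}\,\partial_2x_2^{N+1},
\qquad
\Sch_{N\ast v}=\partial_1\bigl(x_1^{2N+1}\,\partial_2x_2^{N+1}\bigr),
\]
whose product is
\[
f=\sum_{j,k=0}^{N}\;\sum_{i=j}^{2N}
x_1^{2N+i}\,x_2^{2N+j+k-i}\,x_3^{2N-j-k}.
\]
Three applications of \eqref{eq:extract}, each with \(p=1\), give
\begin{align*}
c_{N\ast u,N\ast v}^{N\ast w}
&=[x_1^Nx_2^{2N}x_3^{3N}]\,
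(x_2-x_1)(x_3-x_1)(x_3-x_2)\,\partial_1\partial_2\partial_1f\\
&=\sum_{\sigma\in S_3}\sgn(\sigma)\,[\xvec^{\sigma(3N,2N,N)}]f.
\end{align*}
The exponent \((3N,2N,N)\) occurs \(N+1\) times in \(f\), the exponents
\((3N,N,2N)\) and \((2N,3N,N)\) occur once each, and the other three do not
occur.  The result is \(N-1\), in agreement with~\cite[Prop.~1.2]{PS26}.
\end{example}

The results of~\cite{Ale26} on monomial coefficients of affine products were
not needed above, but they are easily recovered.  Recall that the
\emph{key polynomial} \(\kappa_\alpha\) is \(\xvec^\alpha\) if \(\alpha\) is
weakly decreasing, and is \(\partial_i(x_i\kappa_{s_i\alpha})\) if
\(\alpha_i<\alpha_{i+1}\).

\begin{corollary}[Products of Schubert and key polynomials]
Let \(F_N\) be a product of a fixed number of Schubert and key polynomials,
each indexed by an affine family in \(\setN^h\), and let \(\gamma(N)\) be
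another such family.  Then \([\Sch_{\gamma(N)}]F_N\) and
\([\xvec^{\gamma(N)}]F_N\) are eventually polynomial.
\end{corollary}

\begin{proof}
The entries of an affine family are eventually in a fixed relative order.  Each
key factor is thus obtained from a monomial with affine exponent by a fixed
sequence of operators \(f\mapsto\partial_i(x_if)\), and so it lies in
\(\cE_h\).  Hence \((F_N)\in\cE_h\).  Now use
Proposition~\ref{prop:induction}(b) for the first coefficient, and apply
Lemma~\ref{lem:eliminate} \(h\) times for the second.
\end{proof}

\section{Stable key and Lascoux expansions}
\label{sec:stable}

Let \(\beta\) be an indeterminate, and put
\[
\partial_i^\beta f\coloneqq\partial_i\bigl((1+\beta x_{i+1})f\bigr),
\qquad
\pi_if\coloneqq\partial_i^\beta(x_if).
\]
The \emph{Grothendieck polynomials} \(\Gro_w\) agree with \(\Sch_w\) at the
longest element of each \(S_n\), and satisfy
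\(\Gro_{ws_i}=\partial_i^\beta\Gro_w\) when \(w(i)>w(i+1)\).  We index them by
codes as well.  The \emph{Lascoux polynomials} satisfy
\(\Las_\alpha=\xvec^\alpha\) for weakly decreasing \(\alpha\), and
\begin{equation}
\label{eq:lascoux}
\pi_i\Las_\alpha=
\begin{cases}
\Las_{s_i\alpha},&\alpha_i>\alpha_{i+1},\\
\Las_\alpha,&\alpha_i\leq\alpha_{i+1}.
\end{cases}
\end{equation}
Those with \(\alpha\in\setN^h\) form a \(\setZ[\beta]\)-basis of
\(\setZ[\beta][x_1,\dotsc,x_h]\); see~\cite[Sec.~3.2]{MS23}.  Multiplication
by \(x_1\dotsm x_h\) commutes with each \(\pi_i\), so the rule
\(\Las_{\alpha+(1,\dotsc,1)}=x_1\dotsm x_h\,\Las_\alpha\) extends them to a
linearly independent family indexed by \(\setZ^h\), for which
\eqref{eq:lascoux} still holds.  M.~Shimozono and T.~Yu showed that each
\(\Gro_w\) is an \(\setN[\beta]\)-linear combination of Lascoux polynomials
with nonnegative indices~\cite{SY23}.  At \(\beta=0\), the polynomials
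\(\Gro_w\) and \(\Las_\alpha\) become \(\Sch_w\) and \(\kappa_\alpha\).

\begin{theorem}[Stable Lascoux expansion]
\label{thm:stable}
For every affine family \(\gamma(N)\) in \(\setN^h\), there are
\(c_1,\dotsc,c_s\in\setN[\beta]\) and affine families
\(\alpha^{(1)}(N),\dotsc,\alpha^{(s)}(N)\) in \(\setN^h\) with
\[
\Gro_{\gamma(N)}=\sum_{j=1}^s c_j\Las_{\alpha^{(j)}(N)}
\qquad(N\gg0).
\]
\end{theorem}

We follow the outline of~\cite[Sec.~6]{Ale26}: move all multipliers to the
right of the operators, and invoke positivity last.  The expansion in block
key bases used there is replaced by the next lemma.  Let \(V\) be the
\(\setZ[\beta]\)-span of the sequences \((\Las_{Na+b})\) with
\(a,b\in\setZ^h\).  By \eqref{eq:lascoux}, it is closed under
\(\pi_1,\dotsc,\pi_{h-1}\).

\begin{lemma}[Monomials with decreasing slope]
\label{lem:monomials}
If \(a\in\setZ^h\) is weakly decreasing, then \((\xvec^{Na+b})\in V\) for
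every \(b\in\setZ^h\).
\end{lemma}

\begin{proof}
Fix a finite cube \(B=\{-M,\dotsc,M\}^h\), and use descending induction on
\(b\in B\) in lexicographic order.  If \(Na+b\) is eventually weakly
decreasing, then \(\xvec^{Na+b}=\Las_{Na+b}\) for \(N\gg0\).  Otherwise some
\(i\) has \(a_i=a_{i+1}\) and \(b_i<b_{i+1}\).  For integers \(c<d\), we have
\[
\pi_i(x_i^dx_{i+1}^c)
=\sum_{k=c}^{d}x_i^kx_{i+1}^{c+d-k}
+\beta\sum_{k=c+1}^{d}x_i^kx_{i+1}^{c+d+1-k}.
\]
Hence \(\pi_i\xvec^{Na+s_ib}=\xvec^{Na}\pi_i\xvec^{s_ib}\) is
\(\xvec^{Na+b}\) plus a fixed combination of monomials \(\xvec^{Na+b'}\), with
\(b'\in B\) lexicographically larger than \(b\).  The vector \(s_ib\in B\) is
also larger than \(b\), so the induction hypothesis gives
\((\xvec^{Na+b})\in V\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
The proof of \eqref{eq:build} applies verbatim to \(\Gro\) and
\(\partial_i^\beta\).  Iterating that recursion, with each index \(p\)
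eventually constant as before, gives a fixed word with
\[
\Gro_{\gamma(N)}
=\partial_{i_1}^\beta\dotsm\partial_{i_k}^\beta\,\xvec^{Na+b}
\qquad(N\gg0).
\]
The entries of \(Na+b\) are the successive values of \(n-1\).  They decrease,
because \(w'\in S_{n-1}\) at each step, so \(a\) is weakly decreasing.

We have \(\partial_i^\beta f=\pi_i(x_i^{-1}f)\), and the Leibniz rule gives
\[
g\,\pi_if=\pi_i\bigl((s_ig)f\bigr)+x_i(1+\beta x_{i+1})(\partial_ig)f
\]
for Laurent polynomials \(f,g\).  By moving all multipliers to the right, we
write \(\Gro_{\gamma(N)}\) as a fixed \(\setZ[\beta]\)-linear combination of
terms \(\pi_{j_1}\dotsm\pi_{j_l}\xvec^{Na+b'}\).  These belong to \(V\) by
Lemma~\ref{lem:monomials}.  Thus \(\Gro_{\gamma(N)}\) is a fixed combination
of Lascoux polynomials with affine indices, which we may take to be distinct
and to have nonzero coefficients.  Distinct affine functions have distinct
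values for \(N\gg0\).  Linear independence and the theorem of Shimozono and Yu
now force the coefficients into \(\setN[\beta]\) and the indices into
\(\setN^h\).
\end{proof}

Splitting each \(c_j\) into monomials in \(\beta\) gives the form
of~\cite[Conj.~6.5]{Ale26}.

\begin{example}[The expansion for \(\mathtt{2143}\)]
The code of \(N\ast\mathtt{2143}\) is \((N,0,N)\), and for \(N\geq1\) we get
\begin{align*}
\Gro_{(N,0,N)}
&=\partial_2^\beta\partial_1^\beta\bigl(x_1^{N+2}x_2^N\bigr)
=\pi_2\bigl(x_1^Nx_2^N+x_1^{N+1}x_2^{N-1}+\beta x_1^{N+1}x_2^N\bigr)\\
&=\Las_{(N,0,N)}+\Las_{(N+1,0,N-1)}+\beta\Las_{(N+1,0,N)},
\end{align*}
which is the formula predicted in~\cite[Sec.~6.1]{Ale26}.
\end{example}

\end{document}
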